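\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Cat}{\mathcal{C}\mathit{at}}
\newcommand{\op}{^{\mathit{op}}}
\newcommand{\coop}{^{\mathit{coop}}}
\newcommand{\To}{\Rightarrow}
\newcommand{\Zt}{\mathbb{Z}/2}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Mate}{Mate}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ctx}{Ctx}
\DeclareMathOperator{\Ex}{Ex}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
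\newtheorem{rmk}[equation]{Remark}
\newtheorem{eg}[equation]{Example}

\title{Strictifying diagrams of $\infty$-toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We determine the 2-categories $\cL$ such that intensional multimodal
  adjoint type theory can be interpreted in every $\cL$-shaped diagram
  of $\infty$-toposes and geometric morphisms.  The condition is that
  certain spaces of ``formal mates'' be discrete.  In particular, we
  answer a question of Shulman in the negative: there is a diagram with
  three $\infty$-toposes and one nonidentity 2-cell in which the theory
  has no model, and which no diagram of type-theoretic model toposes
  presents.  The same condition decides which diagrams of
  $\infty$-categories can be strictified to simplicial categories.  The
  proofs use mates to compare composites of left and right derived
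  functors with their point-set counterparts.
\end{abstract}

\maketitle
\tableofcontents

\part{Theory}

\section{Introduction}\label{sec:intro}

Much of the usefulness of model categories comes from strictification: a
structure given only up to coherent homotopy can often be replaced by one
that satisfies its equations exactly.  For a single homotopy theory this
is now routine.  Much less is known about several homotopy theories
connected by adjunctions and natural transformations, especially when the
same point-set objects must compute both the left and the right derived
functors.

Type theory imposes just this requirement.  Homotopy type theory is
interpreted in an $\infty$-topos by presenting it as a
\emph{type-theoretic model topos}~\cite{Shu19}.  There every object is
cofibrant and the types are fibrant.  Modal type theories, such as that
of~\cite{GKNB}, extend the language so that it can also speak about
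functors and natural transformations.

For example, \cite{Shu23} introduces \emph{multimodal adjoint type
theory} (MATT), and interprets its extensional version in every diagram
of ordinary toposes and geometric morphisms indexed by a finite
2-category $\cL$.  Inverse images become ``positive'' modalities and
direct images become ``negative'' ones.  That paper closes by asking
whether intensional MATT can be interpreted in any diagram of
$\infty$-toposes; the wish for such interpretations is already recorded
in~\cite{Shu19}.  The case of one $\infty$-topos is covered
by~\cite{Shu19}, and by a different method in~\cite{Che}.
Uemura~\cite{Uem} reconstructs diagrams of certain special shapes inside
a single $\infty$-topos, by means of lex modalities.

The aim of this paper is to settle the question.  The answer is no.
Writing $\cS$ for the $\infty$-topos of spaces, there are geometric
morphisms
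\[ \cS \longrightarrow \cS/K(\Zt,1) \longrightarrow \cS/K(\Zt,2) \]
and an automorphism of the second, of order two, which form a finite
diagram in which MATT has no model (Theorem~\ref{thm:counter}).  We also
find exactly the shapes for which the answer is yes.  We define a
combinatorial property of a 2-category, that of \emph{having discrete
mates}, and prove that $\cL\coop$ has it if and only if any one of the
following holds (Theorems~\ref{thm:strict} and~\ref{thm:main}).
\begin{enumerate}
\item Intensional MATT has a model in every $\cL$-diagram of
  $\infty$-toposes.
\item Every $\cL$-diagram of presheaf $\infty$-toposes and restriction
  functors is presented by left Quillen functors between model
  categories whose objects are all cofibrant.
\item Every $\cL\coop$-diagram of $\infty$-categories is equivalent to a
  strict diagram of simplicial categories, simplicial functors, and
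  simplicial natural transformations.
\end{enumerate}
No finiteness is assumed.  The property holds for all ordinary categories
and for many familiar mode theories, but it is undecidable in general,
even for finite $\cL$.

We take the question in the setting of the theorem that prompted it.
Thus the mode theory is $\cL$ with right adjoints freely adjoined, and
the negative modalities obey their judgmental computation and uniqueness
rules.  The counterexample applies to every extension of this theory, but
makes no claim about theories with weaker rules.

One of our steps is a coherent form of a result
of~\cite{Shu11}, where left and right Quillen
functors are treated as the two kinds of arrow in a double category, and
passage to derived functors is shown to preserve mates.  Mates enter
twice.  First, they turn a strict presentation of the inverse images into
a strict presentation of the direct images on fibrant objects.  If all
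objects are cofibrant, every derived morphism between fibrant objects is
represented by an actual one, and the mates are strictly natural with
respect to it.  Second, mates describe the result of freely adjoining a
morphism to a diagram.  The new mapping spaces are values of an
alternating composite of left and right derived functors, whereas strict
naturality yields the corresponding point-set composite.  It is a theme
of~\cite{Shu11} that such composites need not agree.  Here their
agreement is the property of having discrete mates.

The first part of the paper contains no type theory.  In
\S\ref{sec:diagrams} we fix our notion of diagram, and in
\S\ref{sec:derived} we prove the coherent form of preservation of mates
that we need.  Formal mates are introduced in \S\ref{sec:formal} and
identified with the morphisms of free diagrams in \S\ref{sec:free}.  The
strictification theorem follows in \S\ref{sec:strict}.  In the second
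part we recall the semantics of MATT (\S\ref{sec:matt}), give the
counterexample (\S\ref{sec:counter}), and construct models when the mates
are discrete (\S\ref{sec:models}).

Our references for $\infty$-categories are~\cite{HTT,HA}.  All
$\infty$-toposes are Grothendieck, and model categories have functorial
factorizations.  We identify categories with their nerves, write $|A|$
for the homotopy type of a category $A$, and call a space \emph{discrete}
if its components are contractible.  We pass to larger Grothendieck
universes when necessary.

\section{Diagrams}\label{sec:diagrams}

Throughout, $\cL$ is a small strict 2-category, and $\cK=\cL\coop$ is
obtained by reversing both its 1-cells and its 2-cells.  Inverse images
will be indexed by $\cL$ and direct images by $\cK$.  The definitions in
this section apply equally to both.

A \textbf{$\cK$-diagram} is a simplicially enriched functor from $\cK$ to
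simplicial sets.  It consists of simplicial sets $C_k$ and associative,
unital maps $\cK(k,m)\times C_k\to C_m$.  We write $\Diag(\cK)$ for the
$\infty$-category underlying the projective model structure on
$\cK$-diagrams, relative to the Joyal model structure.  This is a standard
model for homotopy coherent functors from $\cK$ to $\infty$-categories.
It is presentable, its equivalences, limits and colimits are objectwise,
and
\begin{equation}\label{eq:yoneda}
  \Map_{\Diag(\cK)}\bigl(\cK(k,-)\times A,\,C\bigr)\simeq
  \Map_{\Cat_\infty}(A,C_k).
\end{equation}
We tacitly replace diagrams by objectwise fibrant ones.  Note that a
2-cell of $\cK$ acts by a natural transformation of quasicategories, whose
naturality squares commute only up to specified homotopies.

Write $\cP(A)=\Fun(A\op,\cS)$.  If $C$ is a $\cK$-diagram, then
restriction makes $\cP(C)$ an $\cL$-diagram, and vice versa.

\begin{defn}
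  An \textbf{$\cL$-diagram of $\infty$-toposes} is an $\cL$-diagram $X$
  such that each $X_p$ is an $\infty$-topos and each $X_\mu$ is a left
  exact left adjoint.
\end{defn}

For instance, $\cP(C)$ is one whenever the $C_k$ are small.

\begin{defn}
  Let $X$ be an $\cL$-diagram in which each $X_\mu$ has a right adjoint
  $\mu_*$.  Its \textbf{conjoint} $X_*$ is the full subdiagram of the
  $\cK$-diagram $\cP(X)$ on the representable presheaves.
\end{defn}

Restriction along $X_\mu$ takes $\Map(-,x)$ to $\Map(-,\mu_*x)$.  Hence
$X_*$ is indeed a subdiagram.  It has the same $\infty$-categories as $X$,
connected by the right adjoints.

Every pseudofunctor $\cK\to\Cat$ is pseudonaturally equivalent to a strict
2-functor, and any two such replacements are joined by a zigzag of strict
objectwise equivalences (see~\cite{BKP}).  So it determines an object of
$\Diag(\cK)$, and we may assume it strict when convenient.

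\begin{defn}
  Let $T\colon\cK\to\Cat$ be a pseudofunctor, with a class of weak
  equivalences in each $T_k$, preserved by all the functors $T_\xi$.  We
  say that $T$ \textbf{presents} a diagram $Y$ if there is a morphism
  $T\to Y$ in $\Diag(\cK)$ exhibiting each $Y_k$ as the
  $\infty$-categorical localization of $T_k$.  The presentation is
  \textbf{full} if each functor from $T_k$ to the homotopy category of
  $Y_k$ is full.
\end{defn}

\section{Derived mates}\label{sec:derived}

Let $E$ be a 2-functor from $\cL$ to model categories, left Quillen
functors, and natural transformations.  The cofibrant objects form a
2-functor $E^c$ on $\cL$.  The fibrant objects form a pseudofunctor $E^f$
on $\cK$, in which 1-cells act by the right adjoints and 2-cells by their
mates.  In the language of~\cite{Shu11}, these are the vertical and
horizontal halves of a diagram of conjunctions.  The main theorem of that
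paper implies that they are still related by mates after passage to
homotopy categories.  We need the same statement for diagrams of
$\infty$-categories.

\begin{prop}\label{prop:derived}
  If $E^c$ presents $X$, then $E^f$ presents $X_*$.  If every object of
  every $E_p$ is cofibrant, the latter presentation is full.
\end{prop}
\begin{proof}
  Quillen adjunctions induce adjunctions of
  $\infty$-categories~\cite{MG}, so $X_*$ is defined.  Let $\Res_p$ be
  the category of cosimplicial resolutions in $E_p$, that is, Reedy
  cofibrant cosimplicial objects whose structure maps are weak
  equivalences.  Left Quillen functors preserve these, so $\Res$ is a
  2-functor on $\cL$, and $\Gamma^\bullet\mapsto\Gamma^0$ is a 2-natural
  map $\Res\to E^c$.  Each of its components is invertible up to zigzags
  of natural weak equivalences, the inverse being Reedy cofibrant
  replacement of constant objects.  Thus $\gamma\colon\Res\to X$ is
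  objectwise a localization, and $\gamma^*\colon\cP(X)\to\cP(\Res)$ is
  objectwise fully faithful.

  Let $T_p$ be the category of presheaves of sets on $E_p$ which are
  representable by a fibrant object.  Restriction along the left adjoints
  makes $T$ a strict 2-functor on $\cK$.  The Yoneda embedding is a
  pseudonatural equivalence $E^f\to T$; on 2-cells, this is the
  definition of mates.  Sending a presheaf $h$ to the functor
  $\Gamma^\bullet\mapsto h(\Gamma^\bullet)$, whose values are Kan
  complexes, defines a strict map of $\cK$-diagrams $T\to\cP(\Res)$.

  For fibrant $A$ there are maps, natural in $\Gamma^\bullet$ and $A$,
  \[ \operatorname*{colim}_{[i]} E_p(\Gamma^i,A)\longrightarrow
     \operatorname*{colim}_{[i]} \Map_{X_p}(\Gamma^i,A)
     \longleftarrow \Map_{X_p}(\Gamma^0,A). \]
  The first is an equivalence because resolutions compute mapping
  spaces~\cite{DKb}, and the second because $\Gamma^\bullet$ is
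  homotopically constant.  So the component of our map at $p$ is
  equivalent to the localization $E^f_p\to X_p$, followed by the Yoneda
  embedding and $\gamma^*$.  It therefore factors through the full
  subdiagram $\gamma^*X_*\simeq X_*$, by an objectwise localization.

  The last claim holds since every morphism of the homotopy category from
  a cofibrant object to a fibrant one is represented by an actual map.
\end{proof}

\section{Formal mates}\label{sec:formal}

If a 1-cell $\xi$ has a right adjoint $\xi^\dagger$, then 2-cells
$\theta\To\varrho\xi$ correspond to their mates
$\theta\xi^\dagger\To\varrho$.  The former make sense even when
$\xi^\dagger$ does not exist, so we can speak of pasting mates together
without having any adjoints.

\begin{defn}
  Consider a zigzag $z$ of length $r\ge0$ in $\cK$,
  \[ k_0\xrightarrow{\xi_1}m_1\xleftarrow{\eta_1}k_1
     \xrightarrow{\xi_2}\cdots\xrightarrow{\xi_r}m_r
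     \xleftarrow{\eta_r}k_r, \]
  and 1-cells $\theta\colon k_0\to n$ and $\theta'\colon k_r\to n$.  A
  \textbf{formal mate} consists of 1-cells $\varrho_i\colon m_i\to n$ and
  2-cells
  \[ \theta\To\varrho_1\xi_1,\qquad
     \varrho_i\eta_i\To\varrho_{i+1}\xi_{i+1}\quad(0<i<r),\qquad
     \varrho_r\eta_r\To\theta'. \]
  A morphism of formal mates is a family of 2-cells
  $\sigma_i\colon\varrho_i\To\varrho_i'$ whose whiskerings commute with
  these.  We obtain a category $\Mate(z;\theta,\theta')$; for $r=0$ it is
  the set of 2-cells $\theta\To\theta'$.  We say that $\cK$ \textbf{has
  discrete mates} if all the spaces $|\Mate(z;\theta,\theta')|$ are
  discrete.
\end{defn}

When the $\xi_i$ do have right adjoints, each component of this category
has an initial object, and the components correspond to the 2-cells
$\theta\xi_1^\dagger\eta_1\cdots\xi_r^\dagger\eta_r\To\theta'$.  Similar
diagrams are used to adjoin adjoints freely to a category in~\cite{DPP},
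and to an $\infty$-category in~\cite{RR}.

Fix $n$.  For $\xi\colon k\to m$, write
$\bar\xi\colon\cK(m,n)\to\cK(k,n)$ for precomposition, and
$\bar\xi_!\dashv\bar\xi^*$ for the induced adjunction on presheaves of
spaces.  Let $y$ denote the Yoneda embedding.

\begin{lem}\label{lem:formula}
  There is an equivalence, natural in $\theta$,
  \[ |\Mate(z;\theta,\theta')|\simeq
     \bigl(\bar\xi_{1!}\,\bar\eta_1^*\cdots
           \bar\xi_{r!}\,\bar\eta_r^*\;y(\theta')\bigr)(\theta). \]
\end{lem}
\begin{proof}
  This is clear for $r=0$.  Otherwise let $z'$ be the part of $z$ from
  $k_1$ onwards.  By inspection, $\Mate(z;\theta,\theta')$ is the
  Grothendieck construction of the contravariant functor
  \[ (\theta\To\varrho\xi_1)\longmapsto\Mate(z';\varrho\eta_1,\theta') \]
  on the comma category $(\theta\downarrow\bar\xi_1)$.  By Thomason's
  theorem~\cite{Tho}, its homotopy type is the homotopy colimit of this
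  functor.  That is the pointwise formula for
  $\bar\xi_{1!}\bar\eta_1^*|\Mate(z';-,\theta')|$ at $\theta$, so we
  conclude by induction.
\end{proof}

\begin{rmk}
  On simplicial presheaves, $\bar\xi_!$ is a left derived functor and
  $\bar\eta^*$ a right derived one.  The same composite formed with
  presheaves of sets gives $\pi_0\Mate(z;\theta,\theta')$.  So $\cK$ has
  discrete mates just when these composites of derived functors agree on
  representables with the point-set composites.
\end{rmk}

\begin{eg}\label{eg:multi}
  Following~\cite{Shu23}, say that $\cL$ has \emph{left multi-liftings}
  if, for all $\mu$ and $\nu$ with a common codomain, the functor sending
  $\varrho$ to the set of 2-cells $\mu\To\nu\varrho$ is a coproduct of
  representables.  In terms of $\cK$, this says that each $\bar\eta^*$
  preserves coproducts of representables.  Each $\bar\xi_!$ always does
  so.  Hence $\cK$ has discrete mates, by Lemma~\ref{lem:formula}.

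  This applies if $\cL$ is an ordinary category.  It applies if the
  hom-categories of $\cL$ are finite chains, as for an idempotent monad
  or comonad, since a nonempty upper set then has a least element.  It
  also applies to the free monad, since a monotone map into an ordinal
  sum splits uniquely as an ordinal sum.
\end{eg}

\begin{eg}
  If all 2-cells of $\cK$ are invertible, then $\cK$ has discrete mates
  if and only if every $\bar\xi$ is faithful.  Indeed, each category of
  formal mates is then a groupoid, and faithfulness forces the components
  $\sigma_1,\sigma_2,\dots$ of an automorphism to be identities, one
  after another.  Conversely, an automorphism of $\varrho$ killed by
  $\bar\xi$ is an automorphism of the formal mate $(\varrho,1,1)$ on the
  zigzag $(\xi,\xi)$.
\end{eg}

\begin{eg}\label{eg:KP}
  For a small category $P$, let $\cK_P$ have objects $0,1,2$, with
  \[ \cK_P(0,1)=\{u\},\qquad \cK_P(1,2)=P,\qquad \cK_P(0,2)=\{v\}, \]
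  and no other nonidentity cells.  Then \emph{$\cK_P$ has discrete mates
  if and only if $|P|$ is discrete.}  For necessity, note that
  $\Mate((u,u);v,v)\cong P$.  For sufficiency, note that each nonempty
  hom-category is $P$ or the terminal category $1$, and each $\bar\xi$
  between these is an identity, the functor $P\to1$, or a functor
  $1\to P$.  If $|P|$ is discrete, then restriction and left Kan
  extension along all of these preserve the class of coproducts of
  representable and terminal presheaves.  Now apply
  Lemma~\ref{lem:formula}.
\end{eg}

\section{Free diagrams}\label{sec:free}

We next show how formal mates arise from adjoining morphisms to a diagram.
Given a set of \emph{vertices} $x$, each labeled by an object $k_x$ of
$\cK$, put $V=\coprod_x\cK(k_x,-)$.  An object of $V_m$ is a pair
$(x,\xi\colon k_x\to m)$.  A \textbf{graph} $G$ on $V$ is a set of
\emph{edges} $e$, each equipped with an object $m_e$ of $\cK$ and two
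objects $se,te$ of $V_{m_e}$.  These determine maps $s,t\colon W\to V$,
where $W=\coprod_e\cK(m_e,-)$.  The \textbf{free diagram} on $G$ is the
pushout
\[ FG = V\amalg_{W\times\partial\Delta^1}(W\times\Delta^1). \]
It is taken along a cofibration, so it is also a pushout in $\Diag(\cK)$.
By~\eqref{eq:yoneda}, for any diagram $Y$ under $V$ we have
\begin{equation}\label{eq:free}
  \Map_{V/}(FG,Y)\simeq\prod_e\Map_{Y_{m_e}}(se,te).
\end{equation}

An edge from $(x,\xi)$ to $(x',\eta)$ determines a cospan $(\xi,\eta)$
from $k_x$ to $k_{x'}$.  We regard it as leading from the vertex $x$ to
the vertex $x'$, so that a directed path of edges determines a zigzag.

\begin{prop}\label{prop:free}
  Each functor $\iota\colon V_n\to(FG)_n$ is essentially surjective, and
  \[ \Map_{(FG)_n}\bigl((x,\theta),(x',\theta')\bigr)\simeq
     \coprod_z|\Mate(z;\theta,\theta')|, \]
  where $z$ ranges over the directed paths from $x$ to $x'$.
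\end{prop}
\begin{proof}
  The pushout adds no objects, which gives the first claim.  A presheaf
  on $(FG)_n$ is a presheaf $A$ on $V_n$ together with a map
  $t^*A\to s^*A$.  Passing to the mate, this is a map $\Phi A\to A$,
  where $\Phi=s_!t^*$.  Thus $\iota^*$ is the forgetful functor from
  algebras for the endofunctor $\Phi$.

  Since $\Phi$ preserves coproducts, $\coprod_{r\ge0}\Phi^rA$ is such an
  algebra.  An algebra map from it to $(B,\beta)$ is a sequence of maps
  $f_r\colon\Phi^rA\to B$ with homotopies
  $f_{r+1}\simeq\beta\circ\Phi f_r$.  The space of these is $\Map(A,B)$,
  so this algebra is free.  In other words,
  $\iota^*\iota_!\simeq\coprod_r\Phi^r$.

  As $\iota_!$ preserves representables, the mapping space in question is
  the value of $\coprod_r\Phi^r y(x',\theta')$ at $(x,\theta)$.  Finally,
  $\Phi$ is the coproduct over all edges of the functors
  $\bar\xi_!\bar\eta^*$, so Lemma~\ref{lem:formula} applies.
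\end{proof}

Every zigzag comes from a path in some graph, so we obtain:

\begin{cor}\label{cor:free}
  $\cK$ has discrete mates if and only if, for every graph $G$, each
  $(FG)_n$ has discrete mapping spaces.\qed
\end{cor}

On the other hand, a full presentation cannot see any higher homotopy in a
free diagram, because of the following lifting property.

\begin{lem}\label{lem:lift}
  If $T\to Y$ is a full presentation, then every map $FG\to Y$ in
  $\Diag(\cK)$ factors through $T$.
\end{lem}
\begin{proof}
  Localizations are essentially surjective, so by~\eqref{eq:yoneda} we
  can lift $V\to Y$ to $T$.  Then
  $\Map_{V/}(FG,T)\to\Map_{V/}(FG,Y)$ is surjective on components,
  by~\eqref{eq:free} and fullness.
\end{proof}

\section{The strictification theorem}\label{sec:strict}

Two more lemmas are needed.  The first says that the mapping spaces of a
diagram $C$ can be detected among the direct images of $\cP(C)$.

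\begin{lem}\label{lem:eps}
  Let $C$ be a $\cK$-diagram of small $\infty$-categories.  Each space
  $A$ determines a map $\varepsilon_A\colon C\to\cP(C)_*$ of
  $\cK$-diagrams.  If $A=\Map_{C_n}(c,c')$, then the induced map
  $\Map(c,c')\to\Map(\varepsilon_Ac,\varepsilon_Ac')$ has a retraction.
\end{lem}
\begin{proof}
  Let $\varepsilon_Ac$ be the presheaf $B\mapsto\Map(B(c),A)$ on
  $\cP(C_n)$.  It takes colimits to limits, so it is representable.  The
  construction is strictly natural, since both $\cP(C)$ and
  $\cP(\cP(C))$ act by precomposition.  Now let $A=\Map(c,c')$.  The
  component at $y(c')$ of a transformation
  $\varepsilon_Ac\to\varepsilon_Ac'$ is a map
  $\Map(A,A)\to\Map(\Map(c',c'),A)$.  Evaluating it at $1_A$ and then at
  $1_{c'}$ gives the retraction.
\end{proof}

\begin{lem}\label{lem:colim}
  Let $A_\bullet\to A_{-1}$ be an augmented simplicial $\infty$-category
  under a set $O$, with every $O\to A_i$ essentially surjective.  If
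  $\Map_{A_\bullet}(a,b)\to\Map_{A_{-1}}(a,b)$ is a colimit diagram for
  all $a,b\in O$, then so is $A_\bullet\to A_{-1}$.
\end{lem}
\begin{proof}
  Each $A_i$ is, naturally, the completion~\cite{Rez} of the Segal space
  \[ [r]\longmapsto\coprod_{a_0,\dots,a_r\in O}\;
     \prod_{l=1}^r\Map_{A_i}(a_{l-1},a_l). \]
  These Segal spaces form a colimit diagram of simplicial spaces, since
  geometric realization commutes with coproducts and finite products.
  Completion is a left adjoint, so it preserves this colimit.
\end{proof}

The homotopy coherent nerve $N$ preserves products.  It therefore takes a
strict 2-functor from $\cK$ to Kan-enriched categories, enriched functors,
and enriched natural transformations to a $\cK$-diagram.

\begin{thm}\label{thm:strict}
  The following are equivalent.
  \begin{enumerate}
  \item\label{it:mates} $\cK$ has discrete mates.
  \item\label{it:scat} Every $\cK$-diagram $C$ of small
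    $\infty$-categories is equivalent to $ND$, for a strict 2-functor $D$
    from $\cK$ to Kan-enriched categories.
  \item\label{it:model} For every such $C$, the diagram $\cP(C)$ is
    presented by a 2-functor from $\cL$ to model categories with all
    objects cofibrant and left Quillen functors.
  \item\label{it:full} For every such $C$, the diagram $\cP(C)_*$ has a
    full presentation.
  \end{enumerate}
  In~\eqref{it:model} one can then take injective model categories of
  simplicial presheaves on simplicial categories, and restriction
  functors.
\end{thm}
\begin{proof}
  Assume~\eqref{it:mates}.  We construct $D$ as a free resolution, in the
  manner of~\cite{DKa}.  Take a vertex for each object of each $C_k$, so
  that $V\to C$ is objectwise essentially surjective.

  For a graph $G$ on $V$, let $F_0G$ be the objectwise homotopy category
  of $FG$.  The homotopy category functor preserves finite products and
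  colimits.  So $F_0G$ is a strict 2-functor $\cK\to\Cat$ with the same
  objects as $V$, and it has the strict analogue of the universal
  property~\eqref{eq:free}.  By Corollary~\ref{cor:free}, the map
  $FG\to F_0G$ is an equivalence.  Hence, by~\eqref{eq:free},
  $\Map_{V/}(F_0G,F_0G')$ is just the set of strict 2-natural maps under
  $V$.  That is, the \emph{ordinary} category of the 2-functors $F_0G$
  under $V$ is equivalent to the full subcategory of $\Diag(\cK)_{V/}$ on
  the free diagrams.

  Now build an augmented simplicial object $A_\bullet\to C$ in
  $\Diag(\cK)_{V/}$ by induction, as in~\cite[7.2.1.4]{HA}.  At stage
  $i$, let $M$ be the matching object over $C$.  Let $G_i$ have one edge
  for each component of each space $\Map_{M_m}(a,b)$ with $a,b\in V_m$,
  and let $A_i$ be the coproduct under $V$ of $FG_i$ and the latching
  object.  Then $A_i$ is the coproduct of the $FG_l$ over all surjections
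  $[i]\to[l]$, so it is free.  Mapping spaces commute with limits, so
  each $\Map_{A_\bullet}(a,b)\to\Map_C(a,b)$ is a hypercovering of
  spaces, and hence a colimit diagram~\cite[6.5.3.11]{HTT}.  By
  Lemma~\ref{lem:colim}, $C$ is the colimit of $A_\bullet$.

  Since each $A_i$ is free, we may take $A_\bullet$ to be a strict
  simplicial object in strict 2-functors $\cK\to\Cat$, constant on
  objects.  This is the same as a strict 2-functor from $\cK$ to
  simplicial categories.  Let $D$ be obtained by applying $\Ex^\infty$ to
  its hom-spaces.  Let $D^{\Delta^i}$ have the same objects, with
  hom-spaces $D(a,b)^{\Delta^i}$.  There are maps
  \[ A_i\longrightarrow N(D^{\Delta^i})\xleftarrow{\ \sim\ }ND \]
  under $V$, natural in $[i]$, which give an augmentation
  $A_\bullet\to ND$.  For any simplicial set $Z$, the maps
  $Z_i\to Z^{\Delta^i}$ induce an equivalence on realizations: in degree
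  $l$ of the other simplicial direction they form the homotopy
  equivalence $Z\to Z^{\Delta^l}$.  So Lemma~\ref{lem:colim} applies
  again, and $ND\simeq\operatorname{colim}A_\bullet\simeq C$.  This
  proves~\eqref{it:scat}.

  Assume~\eqref{it:scat}.  Let $E_p$ be the category of simplicial
  presheaves on $D_p$, with the injective model structure.  Restriction
  preserves monomorphisms and weak equivalences and has a right adjoint,
  so $E$ is a 2-functor of the required kind.  The coherent nerves of the
  functors $(d,B)\mapsto\Ex^\infty B(d)$ on $D_p\op\times E_p$ transpose
  to a strict map $E\to\cP(ND)$.  This is objectwise a localization,
  by~\cite[4.2.4.4]{HTT} and~\cite[1.3.4.20]{HA}, which
  proves~\eqref{it:model}.

  Proposition~\ref{prop:derived} shows that~\eqref{it:model}
  implies~\eqref{it:full}.

  Finally, assume~\eqref{it:full}.  Take $C=FG$ and
  $A=\Map_{C_n}(c,c')$.  By Lemma~\ref{lem:lift}, $\varepsilon_A$ factors
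  through a diagram $T$ of ordinary categories.  By Lemma~\ref{lem:eps},
  $A$ is then a retract of a hom-set of $T_n$, so it is discrete.
  Corollary~\ref{cor:free} gives~\eqref{it:mates}.
\end{proof}

\part{Applications}

\section{Models of adjoint type theory}\label{sec:matt}

We recall the semantics of MATT from~\cite[\S\S2--3]{Shu23}.  The mode
theory $\cL[\cL^\dagger]$ is the 2-category obtained by freely adjoining a
right adjoint $\mu^\dagger$ to each 1-cell $\mu$ of $\cL$.  A 1-cell is
\emph{tangible} if it is isomorphic to some $\mu\nu^\dagger$ with
$\mu,\nu\in\cL$.

A \textbf{model} has a 2-functor $\cL[\cL^\dagger]\coop\to\Cat$.  Its value
at $p$ is a category $\Ctx_p$ of \emph{contexts} with a terminal object
$1$, and $\theta\colon p\to q$ acts by a functor
$\Gamma\mapsto\Gamma/\theta$ from $\Ctx_q$ to $\Ctx_p$.  Each $\Ctx_p$
carries a presheaf of \emph{types} and, over it, a presheaf of
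\emph{terms}.  These have the following structure, in which $\theta$ is
tangible and all operations on types and terms are strictly natural in
$\Gamma$.
\begin{enumerate}
\item[(M1)] For a type $A$ over $\Gamma/\theta$, there is a context
  $\Gamma.^\theta A\to\Gamma$ such that lifts of a map $\Delta\to\Gamma$
  correspond naturally to terms of $A$ over $\Delta/\theta$.  We omit
  $\theta$ when it is an identity.
\item[(M2)] For a type $B$ over $\Gamma.^\theta A$, there is a
  \emph{function type} over $\Gamma$ whose terms are in bijection with
  those of $B$.
\item[(M3)] For $A$ over $\Gamma/\theta$, there is a \emph{positive modal
  type} $\theta\boxdot A$ over $\Gamma$, with a map from terms of $A$ to
  terms of $\theta\boxdot A$.  For $\nu\in\cL$ and $A$ over
  $\Gamma/\nu\theta$, this induces
  $i\colon\Gamma.^{\nu\theta}A\to\Gamma.^\nu(\theta\boxdot A)$.  For any
  type $B$ over the codomain, each term of $i^*B$ has a chosen extension
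  to a term of $B$.
\item[(M4)] For $\mu\in\cL$ and $A$ over $\Gamma/\mu^\dagger$, there is a
  \emph{negative modal type} $\mu\lozenge A$ over $\Gamma$ whose terms
  are in bijection with those of $A$.
\item[(M5)] Each mode has a unit type, $\Sigma$-types, and intensional
  identity types.
\end{enumerate}

Given a model, let $T_p\subset\Ctx_p$ be the full subcategory on the
objects $1.A$, which we identify with the \emph{closed types} $A$.  For
$\mu\colon p\to q$ and a closed type $A$ at $q$, we may pull $A$ back to
$1/\mu^\dagger$ and apply (M4).  We get a closed type at $p$ and natural
bijections
\[ \Ctx_p(\Gamma,\,1.(\mu\lozenge A))\cong
   \Ctx_q(\Gamma/\mu^\dagger,\,1.A). \]
The functors $(-)/\mu^\dagger$ form a pseudofunctor on $\cL$.  Taking
mates, their partial right adjoints $\mu\lozenge(-)$ make $T$ a
pseudofunctor on $\cK$.

Maps $f,g\colon A\to B$ in $T_p$ are \emph{homotopic} if the identity type
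of $f(x)$ and $g(x)$ has a term in the context $x:A$.  The weak
equivalences of $T_p$ are the homotopy equivalences.

\begin{defn}
  Let $X$ be an $\cL$-diagram of $\infty$-toposes.  A \textbf{model in
  $X$} is a model whose pseudofunctor $T$ of closed types presents $X_*$.
\end{defn}

In words, the closed types at $p$ are the objects of $X_p$, and the
negative modalities are the direct images.  Nothing is required of the
other contexts, which need not form a model category.

\begin{lem}\label{lem:closed}
  For any model in $X$, the presentation of $X_*$ by closed types is
  full.
\end{lem}
\begin{proof}
  Homotopy is a congruence on $T_p$, and weak equivalences become
  invertible in the quotient.  Conversely, a homotopy between maps into
  $B$ is a map into $\sum_{y,y':B}(y=y')$.  The two projections from this
  type are retractions of one weak equivalence, so any functor inverting
  the weak equivalences identifies homotopic maps.  Thus the homotopy
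  category of the localization is the quotient of $T_p$ by homotopy.
\end{proof}

\section{A diagram with no model}\label{sec:counter}

Theorem~\ref{thm:strict} and Example~\ref{eg:KP} already imply that some
finite diagrams have no model.  Here is an explicit one.

Let $P$ be the groupoid with one object $\varrho$ and one nontrivial
automorphism $\sigma$, and let $\cK=\cK_P$.  So $\cK$ has 1-cells
$u\colon0\to1$, $\varrho\colon1\to2$ and $v=\varrho u$, and its only
nonidentity 2-cell $\sigma$ satisfies $\sigma^2=1$ and $\sigma u=1$.  Put
\[ C_0=\Delta^0,\qquad C_1=K(\Zt,1),\qquad C_2=K(\Zt,2), \]
using the Kan complexes that represent normalized cocycles.  Let $u$ and
$v$ act by the base points.  The nerve of $P$ is also $K(\Zt,1)$, and we
let $P\times C_1\to C_2$ be the cup product of the two fundamental
cocycles.  This vanishes on $P\times C_0$, so $C$ is a $\cK$-diagram.
Then $X=\cP(C)$ is the diagram described in \S\ref{sec:intro}.

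\begin{thm}\label{thm:counter}
  The diagram $X_*$ has no full presentation.  Hence MATT has no model in
  $X$.  Nor is $X$ presented by any pseudofunctor to model categories
  with all objects cofibrant, such as type-theoretic model toposes, and
  left Quillen functors.
\end{thm}
\begin{proof}
  The later claims follow from the first by Lemma~\ref{lem:closed} and
  Proposition~\ref{prop:derived}.  Write $Y=X_*$, and suppose that
  $T\to Y$ is a full presentation with $T$ strict.  Let
  $\varepsilon\colon C\to Y$ be the map of Lemma~\ref{lem:eps} for
  $A=\Omega C_2$.  By that lemma, the map from $C_2$ to the core
  $Y_2^\simeq$ is injective on $\pi_2$.

  Let $\ell$ be the nontrivial loop in $C_1$.  Choose $x\in T_0$
  representing $\varepsilon(*)$, and by fullness choose
  $f\colon T_ux\to T_ux$ representing $\varepsilon(\ell)$.  With
  $S^1=\Delta^1/\partial\Delta^1$, consider the map
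  \[ S^1\times S^1\xrightarrow{\ \sigma\times f\ }P\times T_1
     \longrightarrow T_2. \]
  Since $T_2$ is an ordinary category, this map is determined by two
  commuting endomorphisms.  The first is the component of $T_\sigma$ at
  $T_ux$, which is an identity because $\sigma u=1$.  So the map factors
  through the projection to the second circle.

  Its composite with $T_2\to Y_2$ lands in $Y_2^\simeq$.  By naturality,
  it is homotopic there to $\varepsilon\circ c$, where $c$ is
  \[ S^1\times S^1\xrightarrow{\ \sigma\times\ell\ }P\times C_1
     \longrightarrow C_2. \]
  Thus $\varepsilon c$ factors up to homotopy through a circle.  It is
  also trivial on $\pi_1$, since $C_2$ is simply connected, so it is
  nullhomotopic.

  But $c$ is the nonzero class in $H^2(S^1\times S^1;\Zt)$.  That is, it
  is the collapse onto $S^2$ followed by the generator of $\pi_2C_2$.
  Lift $\varepsilon c$ to the universal cover $Z$ of its component of
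  $Y_2^\simeq$.  As $\varepsilon$ is injective on $\pi_2$, the lift takes
  the fundamental class of the torus to a nonzero element of
  $H_2(Z)\cong\pi_2(Z)$.  This is a contradiction.
\end{proof}

\begin{rmk}
  The proof compares $T$ with $X_*$ only through the three
  $\infty$-categories, the functors $u$ and $\varrho$, and the homotopy
  class of the transformation $\sigma$.  So the conclusion stands even if
  a model is only asked to recover these data, with no higher coherence.
\end{rmk}

\section{Construction of models}\label{sec:models}

We now show that there is no other obstruction.  As in~\cite{Che}, we
model an $\infty$-category by a subcategory of a presheaf model category.
To turn the inverse images into restriction functors, we take presheaves
on pro-objects, where left exact functors acquire left adjoints.

\begin{lem}\label{lem:pro}
  Let $X$ be an $\cL$-diagram of $\infty$-toposes.  In a larger universe
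  there are a $\cK$-diagram $C$ and a map $j\colon X\to\cP(C)$ such that
  each $j_p$ is fully faithful and preserves finite limits and dependent
  products.  Moreover, the right adjoints of the functors $\cP(C)_\mu$
  preserve the essential image of $j$.
\end{lem}
\begin{proof}
  Regard $X_p$ as small.  Let $C_p=\Lex(X_p,\cS)\op$ be its
  $\infty$-category of pro-objects, on which $\cK$ acts by
  precomposition.  Define $j(x)(c)=c(x)$, which is strictly natural.
  Then $j_p$ is the inclusion $X_p\to C_p$ followed by the Yoneda
  embedding, and both are fully faithful and left exact.

  Let $e\to a\to b$ be maps in $X_p$, with dependent product $d\to b$.
  Representables generate $\cP(C_p)$ under colimits.  So to see that $j$
  preserves $d$, it suffices to show that
  \[ \Map_{/b}(c,d)\longrightarrow\Map_{/a}(c\times_ba,\,e) \]
  is an equivalence for each pro-object $c$ over $b$.  Write $c$ as a
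  cofiltered limit of objects $c_i$ of $X_p$ over $b$.  Then
  $c\times_ba$ is the limit of the $c_i\times_ba$, so this map is the
  filtered colimit of the corresponding equivalences for the $c_i$.

  Finally, $\Fun(\Lex(-,\cS),\cS)$ acts on all left exact functors and
  their transformations, so it preserves the adjunction
  $X_\mu\dashv\mu_*$.  The right adjoint of $\cP(C)_\mu$ therefore takes
  $j(x)$ to $j(\mu_*x)$.
\end{proof}

Assume from now until Theorem~\ref{thm:main} that $\cK$ has discrete
mates.  This condition does not depend on the universe.  So by
Theorem~\ref{thm:strict}, $\cP(C)$ is presented by injective model
categories $E_p$ of simplicial presheaves, and restriction functors
$E_\mu$.  Each $E_p$ is a topos and a right proper simplicial model
category whose cofibrations are the monomorphisms.  Its fibrations are, in
particular, objectwise Kan fibrations.  We need one deeper fact
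from~\cite[Theorem 5.22 and \S8]{Shu19}: \emph{every fibration in $E_p$ is
a pullback of a fibration with fibrant codomain.}

Call an object of $E_p$ \textbf{tame} if it lies in the essential image of
$j_p$ after localization.  Tame objects include $1$, and are closed under
weak equivalence and under the functors $E_\mu$.  A pullback of tame
objects along an objectwise fibration is a homotopy pullback, hence tame.
A \textbf{family} is a fibration between tame fibrant objects.

\begin{lem}\label{lem:family}
  Every fibration $g\colon Z\to B$ between tame objects is a pullback of
  a family.
\end{lem}
\begin{proof}
  Write $g$ as the pullback of a fibration along a map $B\to U$ with $U$
  fibrant.  Factor this map as an acyclic cofibration $B\to B'$ followed
  by a fibration.  The pullback $Z'\to B'$ is a fibration between fibrant
  objects, and $Z\to Z'$ is a weak equivalence by right properness.
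\end{proof}

\begin{lem}\label{lem:pi}
  Let $f\colon Z\to B$ be an objectwise fibration and $g\colon Z'\to Z$ a
  fibration, with all three objects tame.  Then the dependent product
  $f_*g$ is a fibration with tame domain.
\end{lem}
\begin{proof}
  By right properness, each slice of $E_p$ presents the corresponding
  slice of $\cP(C_p)$; see~\cite[7.6.13]{Cis} for the case of a fibrant
  base.  The functor $f^*\colon E_p/B\to E_p/Z$ is right Quillen, and its
  right derived functor is pullback in $\cP(C_p)$.  It also preserves
  monomorphisms and all weak equivalences, since simplicial sets are
  right proper.  So it is left Quillen too, with the same derived
  functor; it is a companion pair in the sense of~\cite{Shu11}.  Hence
  $f_*$ is right Quillen, and $f_*g$ represents the dependent product in
  $\cP(C_p)$.  This is tame by Lemma~\ref{lem:pro}.
\end{proof}

For a map $f\colon Z\to B$ and an object $U$, let $f\triangleleft U$ be
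the domain of $f_*(Z\times U\to Z)$.  A map $\Gamma\to f\triangleleft U$
is a pair of maps $\Gamma\to B$ and $\Gamma\times_BZ\to U$.

\begin{lem}\label{lem:generic}
  Let $f\colon Z\to B$ and $f'\colon Z'\to B$ be objectwise fibrations,
  $i\colon Z\to Z'$ an acyclic cofibration over $B$, and
  $\pi\colon\tilde U\to U$ a fibration.  Then all commutative squares
  from $\Gamma\times_Bi$ to $\pi$ can be given diagonal fillers,
  naturally in $\Gamma\to B$.
\end{lem}
\begin{proof}
  A map $\Gamma\to B$ together with such a square is the same as a map
  from $\Gamma$ to
  $\Gamma_0=(f\triangleleft\tilde U)\times_{f\triangleleft U}
  (f'\triangleleft U)$.  Weak equivalences between Kan fibrations are
  stable under pullback, so $\Gamma_0\times_Bi$ is an acyclic
  cofibration.  Choose a filler for the universal square and pull it
  back.
\end{proof}

\begin{thm}\label{thm:main}
  Intensional MATT over $\cL[\cL^\dagger]$ has a model in every
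  $\cL$-diagram of $\infty$-toposes if and only if $\cL\coop$ has
  discrete mates.  In that case the models can be chosen so that, for
  $\mu\in\cL$, the positive modality $\mu\boxdot(-)$ on closed types
  represents the inverse image $X_\mu$.
\end{thm}
\begin{proof}
  If such models exist, then Lemma~\ref{lem:closed} gives
  condition~\eqref{it:full} of Theorem~\ref{thm:strict}, so the mates are
  discrete.  For the converse we use $E$ as above, together with the
  method of local universes~\cite{LW}, which was adapted to modal types
  in~\cite{Shu23}.

  \emph{Contexts.}  The left adjoints of the $E_\mu$, with 2-cells acting
  by mates, form a pseudofunctor on $\cL\coop$.  Replace the $E_p$ by
  equivalent categories $\Ctx_p$ to make it strict, and transport all
  structure along the equivalences.  By choosing right adjoints, we
  extend it to a 2-functor on $\cL[\cL^\dagger]\coop$.  The pseudofunctor
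  $\mu\mapsto(-)/\mu^\dagger$ is then equivalent to $E$.

  Every $(-)/\theta$ has a right adjoint $E_\theta$.  For $\theta=\mu$
  this is restriction, and for $\theta=\mu^\dagger$ it is the right
  adjoint of restriction.  The latter is right Quillen, and by
  Lemma~\ref{lem:pro} it preserves families.  Restriction preserves
  objectwise fibrations and tame objects.  Hence for tangible $\theta$,
  the functor $E_\theta$ takes families to objectwise fibrations between
  tame objects.

  \emph{Types.}  A type over $\Gamma$ is a pair $(\pi,a)$ of a family
  $\pi\colon\tilde U\to U$ and a map $a\colon\Gamma\to U$.  Its terms are
  the lifts of $a$ along $\pi$, and substitution acts by precomposition.
  For each fibration $g\colon Z\to B$ between tame objects, fix a
  pullback square as in Lemma~\ref{lem:family}.  Then every
  $b\colon\Gamma\to B$ determines a type $[g,b]$, naturally in $\Gamma$,
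  whose terms are the lifts of $b$ along $g$.  All choices below depend
  only on the families and 1-cells involved.  Substitution does not
  change these, so the resulting operations are strictly natural.

  Let $A=(\pi,a)$ be a type over $\Gamma/\theta$.  Put $f=E_\theta\pi$,
  and let $\bar a\colon\Gamma\to E_\theta U$ be the transpose of $a$.
  Terms of $A$ correspond to lifts of $\bar a$ along $f$.  So we obtain
  (M1) by defining $\Gamma.^\theta A$ as the pullback of $f$ along
  $\bar a$.  When $\theta=\mu^\dagger$, the map $f$ is a family, and
  $\mu\lozenge A=(f,\bar a)$ gives (M4).

  \emph{Function types.}  Let $B=(\pi'\colon\tilde U'\to U',\,b)$ be a
  type over $\Gamma.^\theta A$.  The object $H=f\triangleleft U'$ is tame
  by Lemma~\ref{lem:pi}, and $(\bar a,b)$ defines a map
  $h\colon\Gamma\to H$.  Let $f_H\colon Z\to H$ be the pullback of $f$,
  and let $g$ be the pullback of $\pi'$ along the evaluation map
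  $Z\to U'$.  By Lemma~\ref{lem:pi} we can form the type $[f_{H*}g,h]$.
  Its terms are those of $B$ by adjunction, which gives (M2).

  \emph{Positive modal types.}  Factor $f$ as an acyclic cofibration $i$
  followed by a fibration $f'$, and put $\theta\boxdot A=[f',\bar a]$.
  The map on terms is composition with $i$.  Now let $\nu\in\cL$, and let
  $A$ lie over $\Gamma/\nu\theta$.  Since $E_\nu$ preserves pullbacks,
  the map $\Gamma.^{\nu\theta}A\to\Gamma.^\nu(\theta\boxdot A)$ is the
  pullback of $E_\nu i$ along $\Gamma\to E_\nu E_\theta U$.  As $E_\nu$
  is a restriction functor, $E_\nu i$ is an acyclic cofibration between
  objectwise fibrations over $E_\nu E_\theta U$.  So
  Lemma~\ref{lem:generic} provides the extensions required in (M3).

  \emph{The remaining types.}  The unit type comes from the family
  $1\to1$.  When $\theta$ is an identity, $f_H$ is a fibration, and
  $[f_H\circ g,h]$ is the $\Sigma$-type of $A$ and $B$.  Identity types
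  come from the fiberwise path fibration
  \[ \tilde U^{\Delta^1}\times_{U^{\Delta^1}}U\longrightarrow
     \tilde U\times_U\tilde U. \]
  The inclusion of the constant paths is an acyclic cofibration between
  fibrations over $U$, so Lemma~\ref{lem:generic} provides their
  eliminator.  This gives (M5).

  \emph{Closed types.}  The category $T_p$ is equivalent to the category
  of tame fibrant objects of $E_p$.  Its homotopies are the simplicial
  ones, so its weak equivalences are those of $E_p$.  It is closed under
  cotensors with simplices, so its localization is its coherent nerve
  (the dual of~\cite[1.3.4.7]{HA}).  This is the essential image of
  $j_p$.  By construction, $T$ is equivalent to a sub-pseudofunctor of
  $E^f$.  By Proposition~\ref{prop:derived}, it therefore presents the
  full subdiagram of $\cP(C)_*$ on the presheaves represented by objects
  $j(x)$.  Restriction along $j$ is a map from this subdiagram to $X_*$,
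  and is an equivalence because $j$ is fully faithful.  Thus we have a
  model in $X$.

  Finally, for a closed type $A$ and $\mu\in\cL$, the type
  $\mu\boxdot A$ is a fibrant replacement of $E_\mu A$, so it represents
  $X_\mu A$.
\end{proof}

Combining this with Examples~\ref{eg:multi} and~\ref{eg:KP}, we obtain the
following.

\begin{cor}
  If $\cL$ has left multi-liftings, then intensional MATT has a model in
  every $\cL$-diagram of $\infty$-toposes.  In particular, this holds
  when $\cL$ is any small category.\qed
\end{cor}

\begin{cor}
  No algorithm decides, given a finite 2-category $\cL$ whose
  hom-categories are posets, whether intensional MATT has a model in
  every $\cL$-diagram of $\infty$-toposes.
\end{cor}
\begin{proof}
  Let $P$ be the poset of faces of a connected finite simplicial complex,
  and take $\cL=\cK_P\coop$.  The models exist if and only if the complex
  is contractible.  This is undecidable, by a theorem of Novikov; see the
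  appendix of~\cite{Tan}.
\end{proof}

\begin{rmk}
  The negative results remain true when universes, higher inductive
  types, or further axioms are added, since a model of the larger theory
  is also a model of the smaller one.  The positive half of
  Theorem~\ref{thm:main} concerns the rules (M1)--(M5).  We have not
  addressed strict universes or higher inductive types in these models.
\end{rmk}

\end{document}
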